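# A short proof of the Gorenstein criterion for toric face rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ichim and Römer characterized the Gorenstein toric face rings of rational fans by first constructing a cellular dualizing complex. We show that a filtration by interiors of cones suffices. The input is the local cohomology of a single cone, which we compute from scratch and without topology. We also give short proofs of the other theorems stated in their introduction: the Euler fan criterion, the Hochster formula and the shellability theorem.

## 1. Statements and earlier work

Let $K$ be a field and $\Sigma$ a rational pointed fan of dimension $k$ in $\mathbb R^d$. Let $P$ be the set of lattice points in the union of its cones. The *toric face ring* $R=K[\Sigma]$ has basis $x^a$, $a\in P$. The product $x^ax^b$ is $x^{a+b}$ if $a,b$ lie in a common cone, and $0$ otherwise. The ring is $\mathbb Z^d$-graded, with graded maximal ideal $\mathfrak m=(x^a:a\ne0)$. When $R$ is Cohen–Macaulay, $\omega$ denotes its graded canonical module.

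For $C\in\Sigma$ put
$$
C^\circ=\operatorname{relint}(C)\cap\mathbb Z^d,\qquad
\tilde\chi_\Sigma(C)=\sum_{D\in\Sigma,\ D\supseteq C}(-1)^{\dim D-\dim C}.
$$
This is the definition of $\tilde\chi_\Sigma$ in [IR, §6]; see the remark on signs in Section 5. Our main subject is the following theorem.

**Theorem A** ([IR, Theorem 6.1]). *The ring $R$ is Gorenstein if and only if it is Cohen–Macaulay and some $\sigma\in\mathbb Z^d$ satisfies the following condition.*

**(G)** *The point $\sigma$ lies in every maximal cone, and for all $C\in\Sigma$,*
$$
\tilde\chi_\Sigma(C)=\begin{cases}(-1)^{k-\dim C}&\text{if }C^\circ\subseteq\sigma+P,\\ 0&\text{otherwise.}\end{cases}
$$

*More precisely, if $R$ is Cohen–Macaulay, then $\omega\cong R(-\sigma)$ if and only if $\sigma$ satisfies* (G).

An *Euler fan* is a pure fan with $\tilde\chi_\Sigma(C)=(-1)^{k-\dim C}$ for all $C$.

**Corollary B** ([IR, Corollary 6.5]). *The ring $R$ is Gorenstein with $\omega\cong R$ as graded modules if and only if $R$ is Cohen–Macaulay and $\Sigma$ is an Euler fan.*

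Let $\Delta_C$ be the order complex of $\{D\in\Sigma:D\supsetneq C\}$.

**Theorem C** ([BBR]; [IR, Corollary 4.7]). *If $a\notin P$, then $H^i_{\mathfrak m}(R)_{-a}=0$. If $a\in C^\circ$, then*
$$
H^i_{\mathfrak m}(R)_{-a}\cong\tilde H^{\,i-\dim C-1}(\Delta_C;K).
$$

The terms in the last theorem are recalled in Section 6.

**Theorem D** ([IR, §3]). *Let $\mathcal M=(M_C)$ be a monoidal complex on $\Sigma$ with every $K[M_C]$ Cohen–Macaulay. If $\Sigma$ has a shelling, then $K[\mathcal M]$ is sequentially Cohen–Macaulay. If $\Sigma$ is also pure, then $K[\mathcal M]$ is Cohen–Macaulay. Both statements apply to $K[\Sigma]$.*

### Earlier proofs

For a single cone, the Cohen–Macaulay property is due to Hochster [Ho], and the canonical module to Danilov [Da] and Stanley [St]. The textbook proof [BH, §§6.2–6.3] uses cellular homology and the visible part of a polytope.

Ichim and Römer quote that computation and then prove Theorem A in five stages.

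1. They build a cellular complex of localizations from an incidence function. Using indecomposable injectives, they show that it computes local cohomology.
2. They prove a vanishing theorem by Mayer–Vietoris sequences and a double induction.
3. They split each graded piece of the cellular complex by a case analysis.
4. They deduce a dualizing complex and a resolution of $\omega$.
5. They compare the kernel and cokernel of a map $R(-\sigma)\to\omega$, and use that $\omega$ is indecomposable.

Okazaki and Yanagawa [OY] treat the case $\sigma=0$ for more general rings, again through a dualizing complex. Theorem C was first proved by Brun, Bruns and Römer [BBR], using homological algebra over posets. It also follows from the general spectral sequences of [ABZ]. Nguyen [Ng] extended stages 2 and 3 to seminormal rings. These treatments take the single-cone case as known.

### What is new

The contribution is the proof; the statements are all known.

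For Theorem A, **stages 1–4 are removed**. We need only the Hilbert function of $\omega$ and an embedding of $\omega$ into a sum of monoid rings, and one filtration of $R$ gives both in a few lines. Stage 5 keeps Ichim and Römer's idea of using indecomposability, but becomes the check that a coordinate projection preserves $\omega$.

We also prove the single-cone case. Thus Sections 2–4 give a complete proof of Theorem A from general facts about local cohomology and canonical modules. It uses no cell complex, dualizing complex, spectral sequence, shelling or theorem of topology. I know of no earlier proof along these lines.

For Theorem C we use the poset resolution underlying [BBR] and [ABZ]. In each multidegree only one cone contributes, so no splitting theorem is needed. For Theorem D, one argument covers the pure and nonpure cases without rearranging the shelling. We neither use nor reprove the dualizing complex of [IR, §5].

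## 2. Conventions

The sets $C^\circ$ are nonempty and partition $P$. A point of $C^\circ$ lies in $D\in\Sigma$ exactly when $C\subseteq D$. Since cones of $\Sigma$ meet in faces,
$$
\text{if }a,b\text{ lie in a common cone and }a+b\in D\in\Sigma,\text{ then }a,b\in D.\tag{1}
$$
Hence $R_C=K[C\cap\mathbb Z^d]$ is a quotient of $R$. Let $I_C\subseteq R_C$ be the ideal spanned by the $x^a$ with $a\in C^\circ$.

A *facet* of a cone is a face of codimension one. For a facet $G$, let $\ell_G$ be a linear form that is nonnegative on the cone and cuts out $G$.

Write $H^i=H^i_{\mathfrak m}$. The graded dual is given by $(M^\vee)_a=\operatorname{Hom}_K(M_{-a},K)$. We use the following standard facts. See [BH, Chapter 3], and [GW] or [BS, Chapters 13–14] for multigradings.

**(F1)** Let $M$ be a finitely generated graded module. Then $H^i(M)$ is Artinian and vanishes for $i>\dim M$. It is computed by the Čech complex $\check C(M)$ on homogeneous generators of the maximal ideal, over any graded quotient ring over which $M$ is a module. A nonzero $M$ is Cohen–Macaulay of dimension $t$ if and only if $H^i(M)=0$ for all $i\ne t$.

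**(F2)** Suppose $R$ is Cohen–Macaulay. Then $R$ is equidimensional, so $\Sigma$ is pure. We have $\omega=H^k(R)^\vee$, and the natural map $R\to\operatorname{End}_R(\omega)$ is an isomorphism. The ring is Gorenstein if and only if $\omega\cong R(-\sigma)$ for some $\sigma$.

## 3. One cone

The next lemma is the theorem of Hochster, Danilov and Stanley, together with its dual form. Step 1 is a form of the Frobenius argument of Hochster and Roberts [HR], with dilation in place of Frobenius. Compare Fujino's multiplication maps [Fu] and, for Step 2, the conic divisorial ideals of Bruns and Gubeladze [BG].

**Lemma.** *Let $C\in\Sigma$ have dimension $c$. Then $H^i(I_C)=H^i(R_C)=0$ for $i\neq c$, and there are isomorphisms of graded modules*
$$
H^c(I_C)^\vee\cong R_C,\qquad H^c(R_C)^\vee\cong I_C .
$$

*Proof.* All degrees that occur lie in the span of $C$, so we may assume that this span is $\mathbb R^d$. Choose a finite set $V$ of nonzero generators of the monoid $C\cap\mathbb Z^d$, and form Čech complexes on the $x^v$, $v\in V$.

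Let $S\subseteq V$ and invert the $x^v$ with $v\in S$. The resulting localization of $R_C$ has as basis the $x^b$ with $\ell_G(b)\ge0$ for all facets $G\supseteq S$. Indeed, adding a large multiple of $\sum_{v\in S}v$ to $b$ leaves these forms unchanged and makes all the others positive. The same description holds for $I_C$, with strict inequalities.

For a set $J$ of facets, let $Q_J$ be the following complex of vector spaces. It has one basis element in degree $|S|$ for each $S\subseteq V$ contained in no member of $J$, and it has the usual Čech differential. The description above says that
$$
\check C(I_C)_{-a}=Q_{\{G\,:\,\ell_G(a)\ge0\}},\qquad
\check C(R_C)_{-a}=Q_{\{G\,:\,\ell_G(a)>0\}}.\tag{2}
$$

*Step 1: if $a\notin C$, then $\check C(I_C)_{-a}$ is exact.* Choose $G$ with $\ell_G(a)<0$. The submodules
$$
\bigoplus_{\ell_G(b)\ge t}H^i(I_C)_b\qquad(t=1,2,\dots)
$$
form a descending chain with zero intersection. Since $H^i(I_C)$ is Artinian, they are eventually zero. Thus $H^i(I_C)_{-na}=0$ for large $n$. By (2), the complexes in degrees $-a$ and $-na$ are the same.

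*Step 2: if $a\notin C^\circ$, then $\check C(R_C)_{-a}$ is exact.* Take $u\in C^\circ$ and put $a'=na-u$ with $n$ large. Then $\ell_G(a')\ge0$ if and only if $\ell_G(a)>0$. So $a'\notin C$ and $\check C(R_C)_{-a}=\check C(I_C)_{-a'}$. Apply Step 1.

*Step 3: the remaining degrees.* In all remaining cases, the complex in (2) is $Q_J$ with $J$ the set of all facets. Call it $Q(C)$. We show by induction on $c$ that its cohomology is $K$, concentrated in degree $c$. This is clear for $c=0$.

For $c>0$ choose a facet $G$. Step 2, applied to a point of $G^\circ$, shows that $Q_{J\setminus\{G\}}$ is exact. A subset of $G$ lies in another facet of $C$ exactly when it lies in a facet of $G$. Forming $Q(G)$ with the generators $V\cap G$, we therefore have an exact sequence
$$
0\to Q(C)\to Q_{J\setminus\{G\}}\to Q(G)\to0 .
$$
So the cohomology of $Q(C)$ is that of $Q(G)$, shifted up by one.

This proves the vanishing, and shows that the two duals have the stated Hilbert functions. Finally, let $b\in C\cap\mathbb Z^d$. Multiplication by $x^b$ from degree $-a-b$ to degree $-a$ is the identity of $Q(C)$. This holds on $\check C(I_C)$ for $a\in C$, and on $\check C(R_C)$ for $a\in C^\circ$. Dualizing gives the stated module structures. ∎

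## 4. Proof of Theorem A and Corollary B

Let $\mathfrak a_t\subseteq R$ be spanned by the $x^a$ with $a\in D^\circ$ and $\dim D\ge t$. By (1) these are ideals, and
$$
R=\mathfrak a_0\supseteq\dots\supseteq\mathfrak a_{k+1}=0,\qquad
\mathfrak a_t/\mathfrak a_{t+1}\cong\bigoplus_{\dim D=t}I_D .
$$
Euler characteristics are additive in long exact sequences, so the Lemma gives
$$
\sum_i(-1)^i\dim_KH^i(R)_{-a}=\sum_{D\ni a}(-1)^{\dim D}.\tag{3}
$$

Gorenstein rings are Cohen–Macaulay. By (F2) it therefore suffices to prove the last assertion of Theorem A, and we assume that $R$ is Cohen–Macaulay. Then (3) says that $\omega_a=0$ for $a\notin P$, and
$$
\dim_K\omega_a=(-1)^{k-\dim C}\tilde\chi_\Sigma(C)\qquad(a\in C^\circ).\tag{4}
$$
Since $\dim R/\mathfrak a_k<k$, the map $H^k(\mathfrak a_k)\to H^k(R)$ is onto. By the Lemma, its dual is a graded embedding
$$
\omega\subseteq W:=\bigoplus_{F\text{ maximal}}R_F .
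$$
Each $R_F$ is a domain. So for $w=(w_F)\in W$ and $b\in P$,
$$
x^bw\ne0\iff b\in F\text{ for some }F\text{ with }w_F\neq0.\tag{5}
$$

**Suppose $\omega\cong R(-\sigma)$.** Let $w\in\omega_\sigma$ be a generator, $F$ a maximal cone, and $b\in F^\circ$. Then $x^bw\ne0$, and $b$ lies in no other maximal cone. By (5), $w_F\neq0$, so $\sigma\in F$. Moreover, the right side of (4) equals $\dim_KR_{a-\sigma}$ for every $a\in C^\circ$. It is therefore $1$ if $C^\circ\subseteq\sigma+P$, and $0$ otherwise. This is (G).

**Suppose $\sigma$ satisfies (G).** By (4), for $a\in C^\circ$,
$$
\dim_K\omega_a=\begin{cases}1&\text{if }C^\circ\subseteq\sigma+P,\\0&\text{otherwise.}\end{cases}\tag{6}
$$
Every $b\in P$ shares a cone with $\sigma$, so (1) applies to $\sigma+b$.

We first check that $\omega_\sigma\ne0$. Let $B$ be the cone with $\sigma\in B^\circ$, and fix a maximal cone $F$, so that $B\subseteq F$. Since $\tilde\chi_\Sigma(F)=1$, condition (G) gives $F^\circ\subseteq\sigma+P$. Hence $F^\circ-\sigma\subseteq F$ by (1). Let $a\in B^\circ$ and let $G$ be a facet of $F$.

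- If $B\subseteq G$, then $\ell_G(a-\sigma)=0$.
- Otherwise take $u\in G^\circ$. Then $a+u\in F^\circ$, so $\ell_G(a-\sigma)=\ell_G(a+u-\sigma)\ge0$.

Thus $a-\sigma\in F$. So $B^\circ\subseteq\sigma+P$, and $\omega_\sigma\ne0$ by (6).

Choose $0\neq w\in\omega_\sigma$. Let $\pi\colon W\to W$ be the projection onto the summands $R_F$ with $w_F\ne0$. By (6), $\omega$ is the sum of the spaces $\omega_{\sigma+b}$, $b\in P$, each of dimension at most one.

- If $x^bw\neq0$, then $x^bw$ spans $\omega_{\sigma+b}$, and $\pi$ fixes it.
- If $x^bw=0$, then by (5) no $F$ with $w_F\ne0$ contains $b$. By (1), none contains $\sigma+b$. So $\pi$ kills $\omega_{\sigma+b}$.

Hence $\pi$ restricts to a degree-zero endomorphism of $\omega$ with image $Rw$. By (F2) this endomorphism is a scalar in $R_0=K$. It fixes $w$, so it is the identity, and $\omega=Rw$. Again by (F2), $\omega$ is faithful. Therefore $\omega\cong R(-\sigma)$, which proves Theorem A.

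For $\sigma=0$, condition (G) says that $\tilde\chi_\Sigma(C)=(-1)^{k-\dim C}$ for all $C$. Together with the purity in (F2), this gives Corollary B. ∎

## 5. Proof of Theorem C

Summing over chains in $\Sigma$, define a complex of graded $R$-modules by
$$
T^p=\bigoplus_{C_0\subsetneq\dots\subsetneq C_p}R_{C_0},\qquad
(\delta f)_{C_0\dots C_{p+1}}=\sum_{j=0}^{p+1}(-1)^j\,f_{C_0\dots\widehat{C_j}\dots C_{p+1}}\big|_{C_0}.
$$
Here the bar denotes projection to $R_{C_0}$. The projections also give a map $R\to T^0$.

In a degree $a\notin P$, the complex $0\to R\to T^\bullet$ is zero. In a degree $a\in C^\circ$, it is the augmented cochain complex of the order complex of $\{D:D\supseteq C\}$. That order complex is a cone with apex $C$, so the cochain complex is exact. Thus $T^\bullet$ is a finite resolution of $R$, and for each $a$ there is a spectral sequence
$$
E_1^{pq}=H^q(T^p)_{-a}\ \Longrightarrow\ H^{p+q}(R)_{-a}.
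$$

By the Lemma, $H^q(R_{C_0})_{-a}$ is $K$ if $a\in C_0^\circ$ and $q=\dim C_0$, and is zero otherwise. So $E_1=0$ if $a\notin P$.

If $a\in C^\circ$, only the row $q=\dim C$ is nonzero. Its $p$th term has one copy of $K$ for each chain $C\subsetneq C_1\subsetneq\dots\subsetneq C_p$, that is, for each $(p-1)$-simplex of $\Delta_C$. The term $j=0$ of $\delta$ induces zero, and the other terms give minus the simplicial coboundary. Hence
$$
H^{p+\dim C}(R)_{-a}\cong E_2^{p,\dim C}=\tilde H^{p-1}(\Delta_C;K).\qquad∎
$$

**Remark on signs.** Theorem C and (3) show that $\tilde\chi_\Sigma(C)$ is *minus* the reduced Euler characteristic of $\Delta_C$. In [IR] the two numbers are identified. The defining formula of [IR, §6], which we follow, is the one used in their proof. It is also the one Theorem A requires, since a maximal cone must have $\tilde\chi_\Sigma=1$.

## 6. Proof of Theorem D

A *monoidal complex* on $\Sigma$ is a family of affine monoids $M_C\subseteq\mathbb Z^d$ with $\mathbb R_{\ge0}M_C=C$ and $M_D=M_C\cap D$ for $D\subseteq C$. The ring $K[\mathcal M]$ is defined like $R$, with $\bigcup M_C$ in place of $P$. Fact (F1) holds over this ring too. The ring is *sequentially Cohen–Macaulay* if it has a finite increasing graded filtration whose quotients are Cohen–Macaulay of strictly increasing dimensions.

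Order the maximal cones as $F_1,\dots,F_s$. For $j>1$, let $\Pi_j$ be the fan of faces of $F_j$ that lie in an earlier $F_i$. In a *shelling*, each $\Pi_j$ is generated by a nonempty initial segment of a shelling of the boundary of $F_j$. We use only that $\Pi_j$ is then pure of dimension $\dim F_j-1$ and has a shelling.

We argue by induction on $k$, the case $k=0$ being trivial. For a monomial $x^a$, let $j(a)$ be the least $j$ with $a\in F_j$. Let $U_j\subseteq K[M_{F_j}]$ be spanned by the monomials with $j(a)=j$. Then $U_1=K[M_{F_1}]$. For $j>1$ there is an exact sequence, also used in [IR],
$$
0\to U_j\to K[M_{F_j}]\to K[\mathcal M|_{\Pi_j}]\to0 .
$$
By induction the last term is Cohen–Macaulay of dimension $\dim F_j-1$. So for every $j$,
$$
H^i(U_j)=0\qquad(i\ne\dim F_j).\tag{7}
$$

Next, *$F_{j(a)}$ has the largest dimension among the cones containing $a$.* This observation replaces the rearrangement lemma of [BW] and [IR]. To prove it, suppose $a\in F_j$ with $j>j(a)$. Then $a$ lies in a cone of $\Pi_j$ of dimension $\dim F_j-1$. That cone is not maximal in $\Sigma$, so it is a proper face of some $F_i$ with $i<j$. Thus $a\in F_i$ and $\dim F_i\ge\dim F_j$. Repeat until the index is $j(a)$.

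Let $N_t$ be spanned by the $x^a$ such that every cone containing $a$ has dimension at most $t$. By (1),
$$
0=N_{-1}\subseteq N_0\subseteq\dots\subseteq N_k=K[\mathcal M]
$$
is a chain of ideals; it is the dimension filtration of [Sc]. By the observation, $N_t/N_{t-1}$ has as basis the $x^a$ with $\dim F_{j(a)}=t$.

If $x^ax^b\ne0$, then (1) gives $j(a+b)\ge j(a)$, with equality exactly when $b\in F_{j(a)}$. So the conditions $j(a)\ge j$ filter $N_t/N_{t-1}$ by submodules. The nonzero quotients are the $U_j$ with $\dim F_j=t$. By (7) and (F1), $N_t/N_{t-1}$ is zero or Cohen–Macaulay of dimension $t$.

Hence $K[\mathcal M]$ is sequentially Cohen–Macaulay. If $\Sigma$ is pure, then $N_{k-1}=0$, so $K[\mathcal M]$ is Cohen–Macaulay of dimension $k$. Finally, each $R_C$ is Cohen–Macaulay by the Lemma, so both conclusions apply to $K[\Sigma]$. ∎
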